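\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\Cred}{\mathrm{C}^*_{\mathrm{red}}}
\newcommand{\Bc}{B^{\mathrm{c}}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
\textbf{\Large Almost summable elements detect ideals\\ in all reduced crossed product C*-algebras}
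\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}.
We prove that every non-zero ideal in a reduced twisted crossed product by a discrete group contains a non-zero element whose Fourier coefficients are $p$-summable for all $p>1$. No assumption is made on the group, the coefficient algebra or the twist. For amenable groups it follows that such elements form a $*$-algebra with a unique \Cstar-norm. For exact groups and for ICC groups, we show that they are dense in every ideal of the reduced group \Cstar-algebra. We settle the endpoint $p=1$ for kernels of mixing representations. For general ideals it remains open.

\section{Introduction}

An element $b$ of a reduced crossed product $A\rtimes\Gamma$ by a discrete group is determined by its Fourier series $\sum_g b_g$. This series need not converge, and truncating it does not preserve ideals. Much of the difficulty in understanding the ideals of crossed products comes from these two facts. It is therefore natural to ask how fast the Fourier coefficients of a non-zero element in a given ideal can decay.

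For sufficiently outer actions, every non-zero ideal meets $A$ itself \cite{Ki,OP,KM}. This is false already for the trivial action of $\mathbb Z$ on $\mathbb C$, where the non-zero trigonometric polynomials miss many ideals of $\mathrm C(\mathbb T)$. On the other hand, every non-zero ideal of $\mathrm C(\mathbb T)$ contains a non-zero absolutely convergent Fourier series. Boidol, Leptin, Sch\"urmann and Vahle extended this fact to groups of polynomial growth \cite{BLSV}. For an amenable group $\Gamma$ it amounts to uniqueness of the \Cstar-norm on $\ell^1(\Gamma)$, and Leung and Ng asked whether this holds for all amenable discrete groups \cite{LN}.

Austad and Raum placed this question in the setting of reduced crossed products \cite{AR}. They say that a twisted \Cstar-dynamical system has the \emph{$\ell^1$-ideal intersection property} if each non-zero ideal contains some $b\neq0$ with $\sum_g\|b_g\|<\infty$. Their results concern topological dynamical systems of virtually polycyclic groups, of lattices in connected Lie groups and of linear groups over rings of algebraic integers, and they knew of no topological dynamical system without the property. Arbitrary coefficients over groups of polynomial growth were treated by Flores \cite{Fl}. Austad and Thiel asked the stronger question whether summable elements are dense in each ideal of $\Cred(\Gamma)$, both for amenable and for general discrete groups \cite{AT}.

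The positive results just mentioned all depend on the structure of the acting group. We show that no structure is needed once summability is relaxed by an arbitrarily small amount. Call a non-increasing sequence of positive numbers $w=(w_n)_{n\geq1}$ with $w_1=1$ and $w_n\to0$ a \emph{gauge}. We say that $b$ is \emph{$w$-summable} if
\[
 \|b\|_w=\sup\Big\{\sum_{n=1}^N w_n\|b_{g_n}\| \;\Big|\; N\in\mathbb N,\ g_1,\dots,g_N\in\Gamma\text{ distinct}\Big\}<\infty .
\]
The gauge may tend to zero as slowly as one likes. The constant sequence $1$ would give the $\ell^1$-norm.

\begin{introtheorem}[See Theorem \ref{thm:intersection}]\label{intro:A}
Let $(A,\Gamma,\alpha,\sigma)$ be any twisted \Cstar-dynamical system over a discrete group and let $w$ be a gauge. Then every non-zero ideal of the reduced crossed product contains a non-zero $w$-summable element. In particular, it contains some $b\neq0$ satisfying $\sum_g\|b_g\|^p<\infty$ for all $p>1$.
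\end{introtheorem}

For non-scalar coefficients even the case $p=2$ has content, since the norms of Fourier coefficients need not be square summable. We emphasise that Theorem \ref{intro:A} does not reach $p=1$, so the questions above are not answered in their original form. We answer them with $\ell^1$ replaced by $\bigcap_{p>1}\ell^p$, the last one for exact groups and for groups with finite FC-centre. This intersection is still closed under convolution, so the question of Leung and Ng makes sense for it.

\begin{introtheorem}[See Corollary \ref{cor:unique}]\label{intro:B}
For every twisted \Cstar-dynamical system over an amenable discrete group, the elements of the crossed product whose Fourier coefficients are $p$-summable for all $p>1$ form a $*$-algebra with a unique \Cstar-norm.
\end{introtheorem}

\begin{introtheorem}[See Theorem \ref{thm:separation}]\label{intro:C}
Let $\Gamma$ be a discrete group which is exact or has finite FC-centre, let $\sigma\in\mathrm Z^2(\Gamma,\mathbb T)$ and let $w$ be a gauge. Then every ideal of $\Cred(\Gamma,\sigma)$ is the closure of its $w$-summable elements.
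\end{introtheorem}

Theorem \ref{intro:C} covers all amenable groups, all linear groups and all ICC groups. For ICC groups we show moreover that every element of every proper quotient of $\Cred(\Gamma,\sigma)$ has a $w$-summable lift.

Behind these results is a statement at the endpoint. A representation is \emph{mixing} if for each of its matrix coefficients, the norm of the restriction to the $g$-th homogeneous subspace tends to zero as $g\to\infty$.

\begin{introtheorem}[See Theorem \ref{thm:mixing}]\label{intro:D}
For any twisted \Cstar-dynamical system over a discrete group, a mixing representation of the reduced crossed product is injective as soon as it is injective on the $\ell^1$-crossed product.
\end{introtheorem}

The proofs have three steps. First, every non-zero ideal meets the crossed product of a subsystem whose automorphisms are weakly inner. Second, for such a subsystem the kernel of a mixing representation is invariant under the conditional expectation associated with the FC-centre, where Dixmier's smooth functional calculus \cite{Di} supplies summable elements. Third, we prove a correction theorem which deals with all other representations at once. Roughly speaking, an element killed by the mixing representations that vanish on an ideal can be changed, modulo this ideal, into an element of arbitrarily small $w$-norm.

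The first step applies the outerness theory of Olesen--Pedersen and Kishimoto \cite{OP,Ki}. The interplay of inner automorphisms and finite conjugacy classes, which drives the second step, also underlies the work on simplicity and primality in \cite{GU,KKS}. The third step is modelled on two ideas from commutative harmonic analysis: the band property of Rajchman measures, see \cite{Ly}, and Bishop's duality proof of the Rudin--Carleson interpolation theorem \cite{Bi}.

\subsection*{Structure of the article}

Section \ref{sec:prelim} collects the results that we use from the literature. Almost summable elements are introduced in Section \ref{sec:basic}, and the correction theorem is proved in Section \ref{sec:correction}. Section \ref{sec:inner} contains the reduction to weakly inner systems and the analysis of their mixing representations. These pieces are put together in Section \ref{sec:main}.

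\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Groups are discrete and crossed products are reduced. Ideals of \Cstar-algebras are closed and two-sided.
\end{convention}

\subsection{Twisted C*-dynamical systems}

Let $(A,\Gamma,\alpha,\sigma)$ be a twisted \Cstar-dynamical system as in \cite{PR,AR}. Throughout, $B=A\rtimes\Gamma$ denotes its reduced crossed product. It contains $A$ as a non-degenerate subalgebra and has unitary multipliers $\lambda_g$ satisfying
\[
 \lambda_g a\lambda_g^*=\alpha_g(a),\qquad \lambda_g\lambda_h=\sigma(g,h)\lambda_{gh},\qquad\lambda_e=1,
\]
where $\sigma(g,h)$ is a unitary multiplier of $A$. We put $B_g=A\lambda_g$ and write $\Bc$ for the linear span of these subspaces. Then $B$ is the reduced \Cstar-algebra of the Fell bundle $(B_g)_g$. We use the following standard facts, see \cite[Part II]{ExBook}.

\begin{itemize}
\item There are contractive projections $b\mapsto b_g$ from $B$ onto $B_g$, and $b$ is determined by $(b_g)_g$. We have $(b^*)_g=(b_{g^{-1}})^*$ and $(ab)_g=\sum_h a_hb_{h^{-1}g}$.
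\item Let $\Lambda\leq\Gamma$, and let $J\subseteq A$ be a \Cstar-subalgebra with $\alpha_g(J)=J$ and $\sigma(g,h)J=J=J\sigma(g,h)$ for $g,h\in\Lambda$. We call $(J,\Lambda)$ a \emph{subsystem}. Its reduced crossed product $J\rtimes\Lambda$ is the closed span of $(J\lambda_g)_{g\in\Lambda}$ in $B$, and the inclusion preserves Fourier coefficients.
\item For $\Lambda\leq\Gamma$ there is a faithful conditional expectation $\rE_\Lambda\colon B\to A\rtimes\Lambda$ which deletes the Fourier coefficients outside $\Lambda$.
\end{itemize}

We write $\|b\|_p=(\sum_g\|b_g\|^p)^{1/p}$. The $\ell^1$-crossed product is $B^1=\{b\in B\mid\|b\|_1<\infty\}$, and its elements are called \emph{summable}.

\subsection{Amenability and exactness}

\begin{theorem}[{\cite{Ex97}}]\label{thm:amenable}
Let $\Gamma$ be amenable. Then every \Cstar-seminorm on $\Bc$ is dominated by the norm of $B$. Further, there is a net of finitely supported functions $h_i\colon\Gamma\to[0,1]$ converging pointwise to $1$ such that $\sum_g h_i(g)b_g\to b$ in norm for all $b\in B$.
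\end{theorem}

\begin{theorem}[{\cite{Ex02}}]\label{thm:exact}
Let $C$ be the reduced \Cstar-algebra of a Fell bundle over an exact group, with unit fibre $C_e$ and conditional expectation $\rE\colon C\to C_e$. For every ideal $K$ of $C$, the set $\{x\in C\mid \rE(x^*x)\in K\}$ is the ideal generated by $K\cap C_e$.
\end{theorem}

\subsection{Weakly inner automorphisms}

An automorphism of $A$ is \emph{universally weakly inner} if it is implemented by a unitary in $A^{**}$. We shorten this to \emph{weakly inner}. Such automorphisms form a group containing those implemented by unitary multipliers. They preserve every ideal $J$ of $A$ and restrict to weakly inner automorphisms of it, because $J^{**}$ is a direct summand of $A^{**}$. A system is \emph{weakly inner} if all $\alpha_g$ are.

The next result combines \cite[Theorem 6.6]{OP} and \cite[Theorem 2.1]{Ki}. It is stated in this form in \cite[Section 2]{KM}.

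\begin{theorem}\label{thm:kishimoto}
Let $\beta$ be an automorphism of a separable \Cstar-algebra $A$ which is not weakly inner on any non-zero invariant ideal. Then for every non-zero hereditary subalgebra $D\subseteq A$ and every multiplier $c$ of $A$,
\[
 \inf\{\|ac\beta(a)\|\mid a\in D_+,\ \|a\|=1\}=0 .
\]
\end{theorem}

\subsection{The FC-centre}

The \emph{FC-centre} of $\Gamma$ is the normal subgroup of elements with finite conjugacy class, and $\Gamma$ is \emph{ICC} if this subgroup is trivial. A finitely generated subgroup of the FC-centre has a centre of finite index and hence polynomial growth. In particular, the FC-centre is amenable. We will use B.~H.~Neumann's lemma \cite{Ne}: no group is a finite union of cosets of subgroups of infinite index.

The following application of Dixmier's functional calculus is known \cite{Di,BLSV,Fl}. We include the short argument.

\begin{lemma}\label{lem:dixmier}
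Assume that all finitely generated subgroups of $\Gamma$ have polynomial growth. Then $L\cap B^1$ is dense in $L$ for every ideal $L$ of $B$.
\end{lemma}
\begin{proof}
Let $x\in\Bc$ be self-adjoint and supported in a finite set $F\ni e$. For $t\in\mathbb R$ put $N=\lceil 6|t|\|x\|_1\rceil$. All coefficients of $e^{itx}-1$ have norm at most $2$, and only the powers $x^k$ with $k>N$ contribute to those outside $F^N$. As $k!\geq(k/3)^k$, we get
\[
 \|e^{itx}-1\|_1\leq 2|F^N|+\sum_{k>N}\frac{(|t|\|x\|_1)^k}{k!}\leq 2|F^N|+1 .
\]
The right-hand side is bounded by a polynomial in $|t|$. Fourier inversion thus shows that $\psi(x)\in B^1$ for every $\psi\in\mathrm C_{\mathrm c}^\infty(\mathbb R)$ with $\psi(0)=0$.

Given a self-adjoint $y\in L$ and $\eps>0$, choose $x$ as above with $\|x-y\|\leq\eps$. Take $\psi$ vanishing on $[-\eps,\eps]$ with $|\psi(s)-s|\leq2\eps$ on the spectrum of $x$. The image of $x$ in $B/L$ has norm at most $\eps$. So $\psi(x)\in L\cap B^1$, and $\|\psi(x)-y\|\leq3\eps$.
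\end{proof}

\section{Almost summable elements: basic results}\label{sec:basic}

This section contains the elementary properties of the norms $\|\cdot\|_w$ from the introduction and of the algebra appearing in Theorem \ref{intro:B}.

\begin{definition}
For a gauge $w$ we write $B^w=\{b\in B\mid\|b\|_w<\infty\}$. We further put
\[
 B^{1+}=\{b\in B\mid \|b\|_p<\infty\text{ for all }p>1\}.
\]
\end{definition}

\begin{lemma}\label{lem:gauge}
Let $w$ be a gauge.
\begin{enumerate}
\item $\|\cdot\|_w$ is a norm on $B^w$, and $\sup_g\|b_g\|\leq\|b\|_w\leq\|b\|_1$.
\item If $b=\sum_n b^{(n)}$ converges in $B$, then $\|b\|_w\leq\sum_n\|b^{(n)}\|_w$.
\item $\|ab\|_w\leq\|a\|_1\|b\|_w$ for $a\in B^1$ and $b\in B^w$.
\item If $w_n=1/(1+\log n)$, then $B^w\subseteq B^{1+}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is immediate. The second holds since $\|\cdot\|_w$ is a supremum of continuous seminorms on $B$. For $a\in B_h$ we have $(ab)_g=ab_{h^{-1}g}$, so $\|ab\|_w\leq\|a\|\|b\|_w$. Together with the second item this gives the third. Finally, if $t_n$ is the $n$-th largest of the numbers $\|b_g\|$, then $nw_nt_n\leq\|b\|_w$. For the gauge in the last item this reads $t_n\leq\|b\|_w(1+\log n)/n$.
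\end{proof}

\begin{proposition}\label{prop:frechet}
The space $B^{1+}$ is a $*$-subalgebra of $B$. If $\Gamma$ is amenable, then every \Cstar-seminorm on $B^{1+}$ is dominated by the norm of $B$.
\end{proposition}
\begin{proof}
For $p>1$ define $q>1$ by $2/q=1+1/p$. Young's inequality gives $\|ab\|_p\leq\|a\|_q\|b\|_q$, and $\|b^*\|_p=\|b\|_p$. So $B^{1+}$ is a $*$-algebra. With the norm of $B$ and the norms $\|\cdot\|_{1+1/n}$, $n\geq1$, it is a Fr\'echet space, and its operations are continuous. Let $d$ be a complete metric for this topology.

We show that every \Cstar-seminorm $\nu$ on $B^{1+}$ is continuous, by an argument going back to Xia \cite{Xi}. Otherwise each neighbourhood of $0$ contains an element $x$ with $\nu(x)\geq2$. We choose such elements $x_1,x_2,\dots$ recursively and put
\[
 y_{m+1,m}=0,\qquad y_{n,m}=x_n^*x_n+y_{n+1,m}^2\quad\text{for }1\leq n\leq m .
\]
The element $y_{n,m}$ depends continuously on $x_m$, and for $x_m=0$ it would equal $y_{n,m-1}$. So we can take $x_m$ so small that $d(y_{n,m},y_{n,m-1})\leq2^{-m}$ for all $n\leq m$. The limits $y_n=\lim_m y_{n,m}$ are self-adjoint and satisfy $y_n=x_n^*x_n+y_{n+1}^2$. Hence $\nu(y_n)\geq4$ and $\nu(y_n)\geq\nu(y_{n+1})^2$. This gives $\nu(y_1)\geq4^{2^n}$ for all $n$, which is absurd.

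If $\Gamma$ is amenable and $b\in B^{1+}$, the approximations in Theorem \ref{thm:amenable} converge to $b$ also in each norm $\|\cdot\|_p$ with $p>1$. So $\Bc$ is dense in $B^{1+}$, and the inequality $\nu\leq\|\cdot\|$ extends from $\Bc$ by continuity.
\end{proof}

\section{Mixing representations and the correction theorem}\label{sec:correction}

Here we show that mixing representations are the only obstruction to making the $w$-norm of an element small modulo an ideal.

\begin{definition}
A functional $f\in B^*$ is \emph{mixing} if $g\mapsto\|f|_{B_g}\|$ vanishes at infinity on $\Gamma$. A representation of $B$ is \emph{mixing} if all its matrix coefficients are. For an ideal $I$ of $B$ we put
\[
 I^\mix=\{b\in B\mid f(b)=0\text{ for all mixing }f\text{ with }f(I)=0\}.
\]
\end{definition}

The mixing functionals form a norm closed subspace $R\subseteq B^*$. So if $\pi$ is a mixing representation, then $\varphi\circ\pi$ is mixing for every normal functional $\varphi$ on $\pi(B)''$. If $f$ is mixing and $a\in B_h$, then $f(a\,\cdot)$ and $f(\cdot\,a)$ are mixing. By linearity and continuity, $R$ is a $B$-subbimodule of $B^*$.

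Every closed subbimodule of $B^*$ is of the form $pB^*$ for a central projection $p\in B^{**}$ \cite[Theorem III.2.7]{Ta}. We write $R=p_\mix B^*$ and $R\cap I^\perp=p_IB^*$. Then $I^\mix$ is the kernel of $B\to p_IB^{**}$, and every faithful normal representation of $p_IB^{**}$ gives a mixing representation of $B$. We record this.

\begin{lemma}\label{lem:hull}
For every ideal $I$ of $B$, the set $I^\mix$ contains $I$ and is the kernel of a mixing representation, possibly the zero representation.\qed
\end{lemma}

\begin{lemma}\label{lem:approximate}
Let $I$ be an ideal of $B$, let $w$ be a gauge and let $a\in I^\mix$. For every $\delta>0$ there is $b\in\Bc$ with
\[
 \|b\|\leq\|a\|,\qquad\|b\|_w\leq\delta,\qquad\dist(a-b,I)<\delta .
\]
\end{lemma}
\begin{proof}
We may assume that $\|a\|=1$. Let $C$ be the unit ball of $\Bc$ for the norm $\max\{\|b\|,\delta^{-1}\|b\|_w\}$. We show that $a$ lies in the closure of $I+C$. If not, there is $f\in B^*$ with $f(I)=0$ and
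\[
 |f(a)|>\gamma:=\sup_{b\in C}|f(b)| .
\]
Embed $\Bc$ diagonally into the $\ell^\infty$-direct sum of $(\Bc,\|\cdot\|)$ and $(\Bc,\delta^{-1}\|\cdot\|_w)$. The Hahn--Banach theorem gives a decomposition $f=f_1+f_2$ on $\Bc$ with
\[
 |f_1(b)|\leq\gamma\|b\|,\qquad|f_2(b)|\leq\gamma\delta^{-1}\|b\|_w .
\]
Both $f_1$ and $f_2=f-f_1$ extend continuously to $B$.

We claim that $f_2$ is mixing. Let $t>0$ and suppose that $\|f_2|_{B_g}\|>t$ for $n$ different elements $g$. For each of them choose an element of norm one in $B_g$ on which $f_2$ takes a real value larger than $t$. Evaluating $f_2$ at their sum yields
\[
 t\leq\gamma\delta^{-1}\,\frac{w_1+\dots+w_n}{n}.
\]
The right-hand side tends to zero. This bounds $n$ and proves the claim.

Consequently $(1-p_\mix)f=(1-p_\mix)f_1$ has norm at most $\gamma$. The functional $p_\mix f$ is mixing. It vanishes on $I$, because $f$ vanishes on the ideal $I^{**}$ of $B^{**}$. Hence it vanishes at $a\in I^\mix$. We conclude that $|f(a)|\leq\gamma$, a contradiction.
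\end{proof}

\begin{theorem}[Correction theorem]\label{thm:correction}
Let $I$ and $K$ be ideals of $B$ such that $K\subseteq I^\mix$ and $K\cap B^1$ is dense in $K$. Let $w$ be a gauge. Then for all $a\in K$ and $\eps>0$ there is $b\in K$ with
\[
 a-b\in I,\qquad\|b\|\leq\|a\|+\eps,\qquad\|b\|_w\leq\eps .
\]
\end{theorem}
\begin{proof}
We first show that for $r\in K$ and $\eta>0$ there are $c,r'\in K$ with
\begin{equation}\label{eq:step}
 r-c-r'\in I,\qquad\|c\|\leq\|r\|,\qquad\|c\|_w\leq\eta,\qquad\|r'\|\leq\eta .
\end{equation}
Since $K$ has a contractive approximate unit and $K\cap B^1$ is dense, there is $u\in K\cap B^1$ with $\|u\|\leq1$ and $\|r-ur\|<\eta/2$. Choose $0<\delta<\eta/2$ with $\delta\|u\|_1\leq\eta$. Let $c_0$ be given by Lemma \ref{lem:approximate} for $r$ and $\delta$, and put $c=uc_0\in K$. Then $\|c\|\leq\|r\|$, and $\|c\|_w\leq\eta$ by Lemma \ref{lem:gauge}. Moreover,
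\[
 \dist(r-c,I)\leq\|r-ur\|+\dist(r-c_0,I)<\eta .
\]
As $K/(K\cap I)\to B/I$ is isometric, $r-c$ is congruent modulo $I$ to some $r'\in K$ with $\|r'\|\leq\eta$. This proves \eqref{eq:step}.

Starting from $r^{(0)}=a$, apply \eqref{eq:step} to $r^{(n-1)}$ with $\eta=2^{-n}\eps$ to obtain $c^{(n)}$ and $r^{(n)}$. The series $b=\sum_{n\geq1}c^{(n)}$ converges absolutely in $K$, and $\|b\|\leq\|a\|+\eps$. Lemma \ref{lem:gauge} gives $\|b\|_w\leq\eps$. Finally, $a-\sum_{n\leq m}c^{(n)}-r^{(m)}\in I$ for every $m$, so that $a-b\in I$.
\end{proof}

\begin{corollary}\label{cor:correction}
In the situation of Theorem \ref{thm:correction}, the space $I\cap K\cap B^w$ is dense in $I\cap K$. It is non-zero if $K$ is non-zero.
\end{corollary}
\begin{proof}
Let $y\in I\cap K$ and choose $a\in K\cap B^1$ with $\|a-y\|\leq\eps$. Theorem \ref{thm:correction} applied to $a-y$ gives $b\in K\cap B^w$ with $a-y-b\in I$ and $\|b\|\leq2\eps$. Then $a-b\in I\cap K\cap B^w$ has distance at most $3\eps$ from $y$.

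If $K\neq0$, take a non-zero $a\in K\cap B^1$. There is $b\in K$ with $a-b\in I$ and $\|b\|_w<\|a\|_w$. So $a-b$ is a non-zero element of $I\cap K\cap B^w$.
\end{proof}

\section{Weakly inner systems and their mixing representations}\label{sec:inner}

To use the correction theorem, we need summable elements in $I^\mix$. The two propositions in this section will provide them.

\begin{proposition}\label{prop:localisation}
For every non-zero ideal $I$ of $B$ there is a weakly inner subsystem $(J,\Lambda)$ such that $I\cap(J\rtimes\Lambda)\neq0$.
\end{proposition}
\begin{proof}
Choose a positive $y\in I$ with $\|y_e\|=1$. It is the limit of a sequence in $\Bc$, which involves only a countable subgroup $\Gamma_0$ and countably many elements of $A$. Consider the smallest \Cstar-subalgebra $A_0\subseteq A$ that contains these elements and is closed under $\alpha_g^{\pm1}$ and under multiplication by $\sigma(g,h)^{\pm1}$ for $g,h\in\Gamma_0$. It is separable, and $y\in A_0\rtimes\Gamma_0$. We may therefore assume that $A$ is separable.

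Choose $b\in\Bc$ with $b_e=y_e$ and $\|y-b\|\leq1/8$, and let $F$ be its support. Put $d=(y_e-\frac12)_+$ and let $J_0\neq0$ be the ideal of $A$ generated by $d$. For $g\in F$ and a non-zero ideal $J$ of $A$, consider the following conditions.
\begin{enumerate}
\item[(i)] $J$ is $\alpha_g$-invariant and $\alpha_g|_J$ is weakly inner.
\item[(ii)] $\inf\{\|ab_ga\|\mid a\in D_+,\ \|a\|=1\}=0$ for every non-zero hereditary subalgebra $D\subseteq J$.
\end{enumerate}
Both pass to non-zero subideals.

Suppose that no non-zero subideal of $J$ satisfies (i). We claim that $J$ satisfies (ii). Let $\tilde J$ be the closure of $\sum_{n\in\mathbb Z}\alpha_g^n(J)$. A non-zero $\alpha_g$-invariant ideal $L$ of $\tilde J$ meets some $\alpha_g^n(J)$ non-trivially, and hence meets $J$ non-trivially. So $\alpha_g|_L$ is not weakly inner, as otherwise $L\cap J$ would satisfy (i). Thus Theorem \ref{thm:kishimoto} applies to $\alpha_g|_{\tilde J}$. Writing $b_g=c\lambda_g$, we have $\|ab_ga\|=\|ac\alpha_g(a)\|$, and the claim follows.

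Treating the elements of $F$ one by one, we find a non-zero ideal $J\subseteq J_0$ and a partition $F=F_1\sqcup F_2$ with $e\in F_1$ such that (i) holds for $g\in F_1$ and (ii) holds for $g\in F_2$. Let $\Lambda$ be generated by $F_1$. For $g\in\Lambda$, the automorphism $\alpha_g$ is a product of inner automorphisms and of automorphisms $\alpha_h^{\pm1}$ with $h\in F_1$. So $(J,\Lambda)$ is a weakly inner subsystem.

Let $g\in F_2$, let $\eta>0$ and let $D\subseteq J$ be a non-zero hereditary subalgebra. By (ii) there is $a_0\in D_+$ of norm one with $\|a_0b_ga_0\|<\eta/2$. For $0<\delta<1$, let $D'\subseteq D$ be the non-zero hereditary subalgebra generated by $(a_0-1+\delta)_+$. Every positive contraction $a\in D'$ satisfies $\|a-aa_0\|\leq\delta$. If $\delta$ is small enough, it follows that $\|ab_ga\|\leq\eta$ for all such $a$.

The hereditary subalgebra $\overline{dJd}$ is non-zero, because $0\neq J\subseteq J_0$. Starting from it and applying the previous paragraph successively to all $g\in F_2$, we obtain a positive $a\in\overline{dJd}$ of norm one with
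\[
 \sum_{g\in F_2}\|ab_ga\|\leq\tfrac18 .
\]
Put $x=\sum_{g\in F_1}ab_ga\in J\rtimes\Lambda$. Since $a$ is supported under the spectral projection of $y_e$ for $(\frac12,1]$, we have $ay_ea\geq a^2/2$. Therefore
\[
 \|x\|\geq\|x_e\|=\|ay_ea\|\geq\tfrac12,\qquad\dist(x,I)\leq\|x-aya\|\leq\tfrac14 .
\]
So the quotient map $B\to B/I$ is not isometric on $J\rtimes\Lambda$, and hence not injective on it.
\end{proof}

In the next proof we conjugate Fourier coefficients outside the FC-centre towards infinity. Conjugation multiplies the remaining coefficients by central unitaries, which we control with the pigeonhole principle.

\begin{proposition}\label{prop:averaging}
Assume that $(A,\Gamma,\alpha,\sigma)$ is weakly inner and let $Z$ be the FC-centre of $\Gamma$. Then every mixing representation $\pi$ of $B$ satisfies
\[
 \|\pi(\rE_Z(b))\|\leq\|\pi(b)\|\qquad\text{for all }b\in B .
\]
\end{proposition}
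\begin{proof}
We may assume that $\pi$ is non-degenerate, and we extend it to multipliers. Put $M=\pi(B)''$ and $N=\pi(A)''$. For $g\in\Gamma$ choose a unitary $U_g\in N$ implementing $\alpha_g$ and set
\[
 v_g=U_g^*\pi(\lambda_g)\in N'\cap M,\qquad N_g=Nv_g=N\pi(\lambda_g).
\]
Since $N$ and the unitaries $v_g$ generate $M$, the centre $\mathcal Z(N)$ is central in $M$. Also $v_kv_lv_{kl}^*\in N\cap N'=\mathcal Z(N)$. So $\beta_k=\Ad v_k$ defines an action of $\Gamma$ on $M$. It fixes $N$ pointwise and maps $N_g$ onto $N_{kgk^{-1}}$. If $k$ commutes with $z$, then $\theta(k,z)=\beta_k(v_z)v_z^*$ is a unitary in $\mathcal Z(N)$, and
\[
 \beta_k(x)=\theta(k,z)x\qquad\text{for all }x\in N_z .
\]
The map $\theta(\cdot,z)$ is a homomorphism on the centraliser of $z$, because $\beta$ is an action fixing $\mathcal Z(N)$.

It suffices to prove $|\varphi(\pi(\rE_Z(b)))|\leq\|\pi(b)\|$ for $b\in\Bc$ and for normal functionals $\varphi$ on $M$ of norm at most one. Let $F$ be the support of $b$ and let $\Lambda$ be the centraliser of $F\cap Z$. It has finite index in $\Gamma$. Hence for $g\in F\setminus Z$, the centraliser of $g$ in $\Lambda$ has infinite index in $\Lambda$.

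Fix $\eps>0$, partition $\mathbb T$ into $m$ Borel sets of diameter at most $\eps$ and put $n=m^{|F\cap Z|}+1$. By Kaplansky's density theorem, $\|\varphi|_{N_g}\|=\|\varphi\circ\pi|_{B_g}\|$. As $\pi$ is mixing, there is a finite set $S\subseteq\Gamma$ with
\[
 \|\varphi|_{N_g}\|\leq\eps/n^2\qquad\text{for all }g\notin S .
\]
We choose $k_1,\dots,k_n\in\Lambda$ such that the elements $k_{ij}=k_i^{-1}k_j$ satisfy
\[
 k_{ij}\,g\,k_{ij}^{-1}\notin S\qquad\text{for all }i<j\text{ and }g\in F\setminus Z .
\]
This can be done recursively. Given $k_1,\dots,k_{j-1}$, the forbidden values of $k_j$ form finitely many cosets of centralisers of elements in $F\setminus Z$. By Neumann's lemma, they do not cover $\Lambda$.

The unitaries $\theta(k_i,z)$ with $i\leq n$ and $z\in F\cap Z$ commute. Their joint spectral projections for our partition of $\mathbb T$ form a finite partition of unity in $\mathcal Z(N)$. By the choice of $n$, for each of its members there are $i<j$ such that, for every $z\in F\cap Z$, the unitaries $\theta(k_i,z)$ and $\theta(k_j,z)$ are assigned the same Borel set. Grouping the members accordingly, we obtain projections $(p_{ij})_{i<j}$ in $\mathcal Z(N)$ with sum $1$ such that
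\[
 \|p_{ij}(\theta(k_{ij},z)-1)\|=\|p_{ij}(\theta(k_j,z)-\theta(k_i,z))\|\leq\eps\qquad\text{for }z\in F\cap Z .
\]

The map $\Phi=\sum_{i<j}p_{ij}\beta_{k_{ij}}$ is a contraction on $M$. For $z\in F\cap Z$ we have
\[
 \|\Phi(\pi(b_z))-\pi(b_z)\|=\Big\|\sum_{i<j}p_{ij}(\theta(k_{ij},z)-1)\pi(b_z)\Big\|\leq\eps\|b_z\| .
\]
For $g\in F\setminus Z$, the element $\Phi(\pi(b_g))$ is a sum of fewer than $n^2$ terms. Each has norm at most $\|b_g\|$ and lies in some $N_h$ with $h\notin S$. So $|\varphi(\Phi(\pi(b_g)))|\leq\eps\|b_g\|$. Summing over $F$, we find
\[
 |\varphi(\pi(\rE_Z(b)))|\leq|\varphi(\Phi(\pi(b)))|+\eps\|b\|_1\leq\|\pi(b)\|+\eps\|b\|_1 .
\]
Letting $\eps$ tend to zero completes the proof.
\end{proof}

\begin{corollary}\label{cor:K}
Assume that $(A,\Gamma,\alpha,\sigma)$ is weakly inner and let $Z$ be the FC-centre of $\Gamma$. Let $I$ be an ideal of $B$ and let $K$ be the ideal of $B$ generated by $\rE_Z(I)$. Then $K\subseteq I^\mix$, and $K\cap B^1$ is dense in $K$. If $I\neq0$, then $K\neq0$.
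\end{corollary}
\begin{proof}
Lemma \ref{lem:hull} and Proposition \ref{prop:averaging} give $\rE_Z(I)\subseteq\rE_Z(I^\mix)\subseteq I^\mix$, so $K\subseteq I^\mix$. The closure $L$ of $\rE_Z(I)$ is an ideal of $A\rtimes Z$, and $L\cap B^1$ is dense in it by Lemma \ref{lem:dixmier}. Hence the span of $\Bc(L\cap B^1)\Bc$, which consists of summable elements, is dense in $K$. The last statement follows from faithfulness of $\rE_Z$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We begin with the two theorems that hold for arbitrary systems.

\begin{theorem}\label{thm:mixing}
Let $\pi$ be a mixing representation of $B$ which is injective on $B^1$. Then $\pi$ is injective.
\end{theorem}
\begin{proof}
Suppose that $I=\ker\pi$ is non-zero. Both assumptions on $\pi$ pass to subsystems, so by Proposition \ref{prop:localisation} we may assume that the system is weakly inner. As $\pi$ is mixing, $I^\mix=I$. Corollary \ref{cor:K} now provides a non-zero summable element in $I$, a contradiction.
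\end{proof}

\begin{theorem}\label{thm:intersection}
Let $I$ be a non-zero ideal of $B$. Then $I\cap B^w\neq0$ for every gauge $w$. In particular, $I\cap B^{1+}\neq0$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:localisation} we may assume that the system is weakly inner. The ideal $K$ from Corollary \ref{cor:K} is then non-zero and satisfies the assumptions of Corollary \ref{cor:correction}. Hence $I\cap B^w\neq0$. The second statement follows from the last item of Lemma \ref{lem:gauge}.
\end{proof}

\begin{corollary}\label{cor:unique}
If $\Gamma$ is amenable, then $B^{1+}$ has a unique \Cstar-norm.
\end{corollary}
\begin{proof}
Let $\nu$ be a \Cstar-norm on $B^{1+}$. By Proposition \ref{prop:frechet}, the identity extends to a $*$-homomorphism from $B$ to the $\nu$-completion of $B^{1+}$. Its kernel meets $B^{1+}$ trivially, so it is zero by Theorem \ref{thm:intersection}. Thus $\nu$ is the norm of $B$.
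\end{proof}

We now turn to twisted group \Cstar-algebras. These correspond to $A=\mathbb C$, where the system is weakly inner from the start.

\begin{theorem}\label{thm:separation}
Assume that $\Gamma$ is exact or that its FC-centre $Z$ is finite. Let $\sigma\in\mathrm Z^2(\Gamma,\mathbb T)$ and $B=\Cred(\Gamma,\sigma)$. Then $I\cap B^w$ is dense in $I$ for every ideal $I$ of $B$ and every gauge $w$. In particular, $I\cap B^{1+}$ is dense in $I$.
\end{theorem}
\begin{proof}
Let $K$ be the ideal generated by $\rE_Z(I)$. By Corollaries \ref{cor:correction} and \ref{cor:K}, it suffices to prove that $I\subseteq K$. Let $y\in I$.

If $Z$ is finite, then $\rE_Z(I)$ is an ideal of a finite dimensional \Cstar-algebra and so has a unit $p$. We have $\rE_Z((1-p)y^*y(1-p))=0$, whence $y=yp\in K$.

Now let $\Gamma$ be exact. Since $Z$ is amenable, $\Cred(\Gamma/Z)$ is a quotient of $\Cred(\Gamma)$. Quotients of exact \Cstar-algebras are exact by Kirchberg's theorem \cite[Section 9.4]{BO}, so $\Gamma/Z$ is exact. The subspaces $\Cred(Z,\sigma)\lambda_g$ form a Fell bundle over $\Gamma/Z$. Its reduced \Cstar-algebra is $B$, because $\rE_Z$ is faithful \cite{Ex97}. As $\rE_Z(y^*y)\in K$, Theorem \ref{thm:exact} shows that $y\in K$.
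\end{proof}

\begin{corollary}\label{cor:icc}
Let $\Gamma$ be an ICC group, let $I$ be a non-zero ideal of $\Cred(\Gamma,\sigma)$ and let $w$ be a gauge. For all $a\in\Cred(\Gamma,\sigma)$ and $\eps>0$ there is $b\in a+I$ with $\|b\|\leq\|a\|+\eps$ and $\|b\|_w\leq\eps$.
\end{corollary}
\begin{proof}
The ideal $K$ of Corollary \ref{cor:K} contains a non-zero scalar. So Theorem \ref{thm:correction} applies with $K=\Cred(\Gamma,\sigma)$.
\end{proof}

\begin{remark}
For an amenable group $\Gamma$ and $B=\Cstar(\Gamma)$, Proposition \ref{prop:frechet} and Theorem \ref{thm:separation} show that every \Cstar-seminorm on $B^{1+}$ is determined by its kernel. This is the counterpart for $B^{1+}$ of the $*$-regularity asked about in \cite[Question A]{AT}.
\end{remark}

\begin{remark}
The condition $w_n\to0$ was used only once, to show that the functional $f_2$ in Lemma \ref{lem:approximate} is mixing. It cannot be dropped from the correction theorem. Indeed, the \Cstar-algebra of the amenable ICC group $\mathbb Z\wr\mathbb Z$ has $\mathrm C(\mathbb T)$ as a proper quotient, and the image of $\ell^1(\mathbb Z\wr\mathbb Z)$ in it is only the Wiener algebra. So Corollary \ref{cor:icc} is false for the $\ell^1$-norm. This does not decide whether Theorem \ref{thm:intersection} holds for the $\ell^1$-norm, but a proof would need a different argument for representations that are not mixing.
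\end{remark}

\end{document}
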